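\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OI}{\mathrm{OI}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\title[Linear growth in the homology of invariant chains]{The Le--Nagel--Nguyen--R\"omer conjectures and linear growth in the homology of invariant chains of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

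\begin{document}

\begin{abstract}
Le--Nagel--Nguyen--R\"omer conjectured that regularity and projective dimension are eventually linear along an invariant chain of graded ideals. Using a categorification of Higman's lemma, we prove that both are linear up to a bounded error whenever the ideals are homogeneous in each column of variables, and so for all monomial chains. We also show that the error cannot be removed. Both conjectures are false over every field, and in characteristic zero the error need not even be eventually periodic.
\end{abstract}

\maketitle

\section{Introduction}

Ideals often come in sequences, with a growing number of variables and a growing group of symmetries. A basic expectation about such a sequence is that its numerical invariants should settle into a simple pattern. Fix a field $K$ and $c\geq1$, and write $R_n=K[x_{k,j}: 1\leq k\leq c,\ 1\leq j\leq n]$ for the polynomial ring on a matrix with $n$ columns. An injection $[m]\to[n]$ induces a map $R_m\to R_n$.

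\begin{definition}
A \emph{chain} is a sequence of proper graded ideals $I_n\subseteq R_n$. It is \emph{invariant} if there is $i\geq0$ such that $\pi(I_m)\subseteq I_n$ for every increasing injection $\pi:[m]\to[n]$ fixing $[i]\cap[m]$ pointwise, and it is \emph{symmetric} if this containment holds for every injection. It is \emph{column graded} if each $I_n$ is homogeneous in each column of variables separately.
\end{definition}

\begin{conjecture}[Le--Nagel--Nguyen--R\"omer \cite{LNNR-reg,LNNR-pd}]\label{conj:lnnr}
Along an invariant chain, $\reg(R_n/I_n)$ and $\pd(R_n/I_n)$ are eventually linear functions of $n$.
\end{conjecture}

Invariant chains are finitely generated up to symmetry \cite{Cohen,AH,HS}, and the analogous statement for Krull dimension is a theorem of Nagel--R\"omer \cite{NR-Hilb}. The papers \cite{LNNR-reg,LNNR-pd} give linear bounds and verify special cases. For $c=1$, the conjecture is known for symmetric monomial chains \cite{Murai,Raicu} and for chains of edge ideals \cite{HNT,HHLNN}, and the limit of $\reg(R_n/I_n)/n$ is known for invariant monomial chains \cite{LN}. There are also positive results in the presence of general linear symmetry \cite{SS-pd,Ganapathy}. For general $c$, to our knowledge, even the existence of limiting slopes for monomial chains has been open. We prove the following.

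\begin{theorem}\label{thm:main}
For every column graded invariant chain, there are integers $a,b\geq0$ such that
\[\reg(R_n/I_n)=an+O(1)\qquad\text{and}\qquad\pd(R_n/I_n)=bn+O(1).\]
\end{theorem}

\begin{remark}
The same holds for modules and for complexes (Theorem \ref{thm:complexes} below). The column grading is essential to our proof, and we do not know whether the conclusion holds without it.
\end{remark}

Our starting point is the method of Knudsen--Ramos \cite{KR}, who turn a well-quasi-order on labeled trees into a Noetherianity theorem and apply it to a finitely generated chain complex. Applied directly to the Koszul complex, this method controls $\Tor_p$ for fixed $p$ \cite{NR-OI}, whereas our invariants are typically attained with $p$ proportional to $n$. We therefore form the Koszul complex one column at a time and use Noetherianity to run an induction over Serre subcategories. At each stage, simpler complexes determine a linear threshold, and above this threshold every new column changes the invariant by exactly the same amount.

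The error term in Theorem \ref{thm:main} is unavoidable; in fact, it can encode Diophantine equations.

\begin{theorem}\label{thm:diophantine}
Let $f$ be an integer polynomial in $m\geq1$ variables with $f(0)\neq0$ in $K$. Set $\varepsilon_n=1$ if $f(\nu)=0$ in $K$ for some $\nu\in\N^m$ with $\nu_1+\dots+\nu_m=n$, and set $\varepsilon_n=0$ otherwise. For some $c$, there is a column graded symmetric chain such that, for $n\gg0$,
\[\reg(R_n/I_n)=n+\varepsilon_n\qquad\text{and}\qquad\pd(R_n/I_n)=cn-1+\varepsilon_n.\]
\end{theorem}

In characteristic $p$, the choice $f=\nu_1-1$ gives $\varepsilon_n=1$ exactly when $n\equiv1\pmod p$. In characteristic zero, the choice $f=\nu_1+\nu_2-(\nu_2+1)^2$ gives $\varepsilon_n=1$ exactly when $n$ is a positive square. Thus, \emph{both parts of Conjecture \ref{conj:lnnr} are false over every field}, and in characteristic zero they remain false with ``quasi-linear'' in place of ``linear.''

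Since much of the evidence for the conjecture concerns monomial ideals, one might hope to save it in that setting. Once there are several rows, however, monomial ideals are rich enough to record monodromy.

\begin{theorem}\label{thm:monomial}
If $K$ has characteristic different from $2$, then both parts of Conjecture \ref{conj:lnnr} fail for a symmetric chain of squarefree monomial ideals.
\end{theorem}

\subsection{Conventions} We write $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and coefficient rings are commutative. The maximum of the empty set is $-\infty$, and $an+C=-\infty$ when $a=-\infty$. We write $A=K[x_1,\ldots,x_c]$ for the polynomial ring on one column.

\subsection{Acknowledgements} Besides \cite{KR}, we draw on the Gr\"obner theory of Sam--Snowden \cite{SS}. Induction by shift functors comes from the theory of FI-modules \cite{CEFN}, and a recursion that removes one column at a time is used for Hilbert series in \cite{NR-Hilb}. The idea of attacking Conjecture \ref{conj:lnnr} by filtering a module category appears, under general linear symmetry, in \cite{SS-pd,Ganapathy}.

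\section{Categories of words}

We begin by recasting column graded chains as modules over a category.

\begin{definition}
The objects of the category $\W$ are the finite words $u=u_1\cdots u_m$ in the alphabet $\N$, and we write $|u|=m$. A morphism $u\to v$ is a pair $(\pi,\mu)$, where $\pi:[|u|]\to[|v|]$ is an increasing injection and $\mu$ is a monomial in $R_{|v|}$, whose degree in column $j$ is $v_j-u_h$ if $j=\pi(h)$ and is $v_j$ if $j$ is not in the image of $\pi$. Composition is given by $(\rho,\nu)\circ(\pi,\mu)=(\rho\pi,\nu\rho(\mu))$.
\end{definition}

A \emph{module} over a ring $\Lambda$ is a functor from $\W$ to $\Lambda$-modules. The \emph{free module} on $u$ is the linearization of $\W(u,\bullet)$, and a module is \emph{finitely generated} if it is a quotient of a finite sum of free modules. For any module $M$, the sum $M_n=\bigoplus_{|w|=n}M(w)$ is a graded module over the polynomial ring on $n$ columns, and it is finitely generated if $M$ is so.

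The first part of the following result is the categorification of Higman's lemma that we need. It is a special case of \cite[Thm. 6.15]{NR-OI}.

\begin{theorem}\label{thm:noetherian}
Let $M$ be a finitely generated module over a Noetherian ring $\Lambda$.
\begin{enumerate}
\item Every submodule of $M$ is finitely generated.
\item If $\Lambda$ is a domain, then there is $0\neq q\in\Lambda$ such that every $M(w)[1/q]$ is free over $\Lambda[1/q]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Encode a morphism $(\pi,\mu)$ out of $u$ as a word in $\N^c\times\{0,1\}$ by recording, for each column, the exponent of $\mu$ and whether the column lies in the image of $\pi$. Order $\N^c$ coordinatewise and $\{0,1\}$ discretely. One morphism factors through another exactly when the words are comparable in the subword order, which is a well-quasi-order by the lemmas of Dickson and Higman \cite{Higman}. Order each set $\W(u,w)$ lexicographically, first by $\pi$ and then by $\mu$. Postcomposition preserves these orders, so $\W$ is a Gr\"obner category, and (1) follows from \cite[Thm. 1.1.3]{SS}.

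For (2), write $M=F/N$ with $F$ a finite sum of free modules, and order the basis of $F(w)$ first by summand and then as above. For a basis element $\varphi$, let $\mathfrak a(\varphi)\subseteq\Lambda$ be the ideal of coefficients of $\varphi$ in elements of $N$ with no larger term. This ideal grows under postcomposition, and the set of $\varphi$ with $\mathfrak a(\varphi)\neq0$ has finitely many minimal elements. After inverting a nonzero element of each of their ideals, every $\mathfrak a(\varphi)$ is zero or the unit ideal, and the $\varphi$ with $\mathfrak a(\varphi)=0$ form a basis for $M$.
\end{proof}

Concatenation of words is a functor $\W\times\W\to\W$, so the following makes sense.

\begin{definition}
The \emph{shift} of $M$ by the word $u$ is the module $\Sigma_uM$ with $(\Sigma_uM)(w)=M(uw)$.
\end{definition}

Shifts are exact and commute with change of rings, and $\Sigma_v\Sigma_uM=\Sigma_{uv}M$. A morphism $u\to v$ induces a natural map $\Sigma_uM\to\Sigma_vM$. In particular, a monomial $f\in A$ of degree $d$ is a morphism from the empty word to the one-letter word $d$, and so it induces a map $f:M\to\Sigma_dM$, which we call \emph{insertion} of $f$.

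\begin{lemma}\label{lem:shift}
Let $M$ be a finitely generated module over $\Lambda$, generated by words of length at most $m$.
\begin{enumerate}
\item Each $\Sigma_dM$ is finitely generated, and $\bigoplus_d\Sigma_dM$ is finitely generated as a module over $\Lambda[x_1,\ldots,x_c]$.
\item The quotient of $\Sigma_dM$ by the images of all insertions is generated by words of length less than $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $M$ is free on $u$. A morphism $u\to dw$ missing the first column amounts to a monomial of degree $d$ and a morphism $u\to w$. These morphisms span the images of the insertions. A morphism hitting the first column amounts to a monomial of degree $d-u_1$ and a morphism $u_2\cdots u_{|u|}\to w$. Both claims follow.
\end{proof}

\section{Koszul homology}

From now on, a \emph{complex} is a bounded chain complex of finitely generated modules.

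\begin{definition}
For a complex $M$ over $K$, write $T_n(M)$ for the homology of the tensor product of $M_n$ with the Koszul complex on the variables of $R_n$. Write $T_n(M)_{p,e}$ for the part in homological degree $p$ and total internal degree $e$.
\end{definition}

We treat our two invariants together by fixing a \emph{weight}, either $\omega(p,e)=p$ or $\omega(p,e)=e-p$, and setting
\[r_n(M)=\max\{\omega(p,e):T_n(M)_{p,e}\neq0\}.\]
For a single module, this number is $\pd M_n$ or $\reg M_n$, respectively. We will repeatedly use the following consequence of the long exact sequence: among the source, target, and cone of a map of complexes, the value of $r_n$ on any one exceeds its maximum on the other two by at most $1$.

Our goal is the following result, whose proof is completed in Section \ref{section:induction}.

\begin{theorem}\label{thm:complexes}
Let $M$ be a complex over $K$. Either $T_n(M)=0$ for $n\gg0$, or there is $a\in\N$ such that $r_n(M)-an$ is bounded for $n\gg0$.
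\end{theorem}

To remove a single column, let $V$ be the span of $x_1,\ldots,x_c$, and write $\Theta_dM$ for the total complex of
\[\cdots\to\textstyle\bigwedge^2V\otimes\Sigma_{d-2}M\to V\otimes\Sigma_{d-1}M\to\Sigma_dM,\]
which is the degree $d$ part of the Koszul complex on the first column. Then
\begin{equation}\label{eq:theta}
T_{n+1}(M)_{p,e}=\bigoplus_{d\geq0}T_n(\Theta_dM)_{p,e-d}.
\end{equation}

\begin{lemma}\label{lem:degree}
If $M$ is a finitely generated module over a Noetherian ring $\Lambda$, then $\Theta_dM$ is acyclic for $d\gg0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:shift} and Theorem \ref{thm:noetherian}, the homology of $\bigoplus_d\Theta_dM$ is finitely generated over $\Lambda[x_1,\ldots,x_c]$. It is annihilated by the variables, so it vanishes outside of the finitely many degrees $d$ containing generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:complexes}]
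Assign to a word $w$ of length $n$ the part of $R_{i+n}/I_{i+n}$ of degree $w$ in the last $n$ columns. By invariance, we obtain a cyclic module over the ring $R_i$. Its Koszul complex on the variables of $R_i$ splits, according to the total degree $d$ in the first $i$ columns, into complexes $L_d$ over $K$. As in Lemma \ref{lem:degree}, all but finitely many are acyclic. Since
\[\Tor_p^{R_{i+n}}(R_{i+n}/I_{i+n},K)_e=\bigoplus_dT_n(L_d)_{p,e-d},\]
and since $R_{i+n}/I_{i+n}\neq0$, the claim follows by applying Theorem \ref{thm:complexes} to each $L_d$.
\end{proof}

We will need two estimates for shifts.

\begin{lemma}\label{lem:shift bound}
For each word $u$, there is a constant $C_u$ such that $r_n(\Sigma_uM)\leq r_{n+|u|}(M)+C_u$ for all $n$ and all complexes $M$ over $K$.
\end{lemma}
\begin{proof}
It suffices to treat a single letter $d$. By \eqref{eq:theta}, we have $r_n(\Theta_dM)\leq r_{n+1}(M)$. The complex $\Theta_dM$ contains $\Sigma_dM$, and the quotient is filtered by suspensions of the complexes $\bigwedge^qV\otimes\Sigma_{d-q}M$ with $1\leq q\leq d$. The claim follows by induction on $d$.
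\end{proof}

The words $0^k$ span a full subcategory of $\W$ isomorphic to the category $\OI$ of the sets $[k]$ and increasing injections. An $\OI$-module is \emph{presented in finite degrees} if it is the cokernel of a map between possibly infinite sums of free modules on objects of bounded size. The following is a consequence of the regularity bound of \cite{GL}.

\begin{theorem}[Gan--Li]\label{thm:ganli}
The class of $\OI$-modules over $K$ presented in finite degrees is closed under kernels and cokernels.
\end{theorem}

\begin{lemma}\label{lem:blanks}
For each complex $M$ over $K$, there is $k_0\geq1$ such that $r_n(\Sigma_{0^k}M)\leq r_n(\Sigma_{0^{k-1}}M)$ for all $n$ and all $k\geq k_0$.
\end{lemma}
\begin{proof}
We have $\W(u,0^kw)=\coprod\OI([j],[k])\times\W(u',w)$, where the union is over factorizations $u=0^ju'$. Each term $N$ of $M$ is finitely presented, so the $\OI$-modules $k\mapsto N(0^kw)$ are presented in degrees bounded independently of $w$. Taking the direct sum of all terms of all the Koszul complexes and applying Theorem \ref{thm:ganli}, we find that $k\mapsto\bigoplus_{n,p,e}T_n(\Sigma_{0^k}M)_{p,e}$ is generated in degrees less than some $k_0$. The same is true of each summand. Hence a summand that is nonzero at $k\geq k_0$ is nonzero at $k-1$.
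\end{proof}

\section{Families of complexes}

Our induction introduces parameters, so we need a version of Theorem \ref{thm:complexes} for families. Extension of scalars does not affect $r_n$. In this section and the next, we therefore assume that $K$ is algebraically closed, and we fix an algebraically closed extension $\Omega$ of infinite transcendence degree.

A \emph{base} is a finitely generated $K$-algebra that is a domain. Given a complex $M$ over a base $\Lambda$ and a \emph{point}, meaning a $K$-algebra map $\sigma:\Lambda\to K$, we write $M^\sigma=M\otimes_\Lambda K$.

\begin{definition}\label{def:linear}
A complex $M$ over a base $\Lambda$ is \emph{linear of slope $a\in\N\cup\{-\infty\}$} if the following conditions hold.
\begin{itemize}
\item[(U)] There is $C$ such that $r_n(M^\sigma)\leq an+C$ for all points $\sigma$ and all $n\geq C$.
\item[(L)] If $a\neq-\infty$, then there are a point $\sigma$ and a finite set $U$ of words such that, for each $k$, the sequence $\max_{u\in U}r_n(\Sigma_{u0^k}M^\sigma)-an$ is bounded below for $n\gg0$.
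\end{itemize}
We say that $M$ is \emph{stably linear} if $M\otimes_\Lambda\Lambda'$ is linear, of some slope, for every base $\Lambda'\supseteq\Lambda$.
\end{definition}

Note that (U) concerns every point and (L) only one. Consequently, if the points of $\Lambda$ are covered by those of finitely many bases over which $M$ becomes linear, then $M$ is linear, and its slope is the largest of theirs.

By Theorem \ref{thm:noetherian}, a complex over $\Omega$ is finitely presented. It therefore has a \emph{model} over some base $\Lambda\subseteq\Omega$, and any two models become isomorphic over a larger base.

\begin{definition}
A complex over $\Omega$ is \emph{tame} if it has a stably linear model.
\end{definition}

\begin{lemma}\label{lem:models}
Any model over $\Lambda$ of a tame complex becomes stably linear over $\Lambda[1/q]$ for some $0\neq q\in\Lambda$.
\end{lemma}
\begin{proof}
The model becomes stably linear over some base $\Lambda_0\supseteq\Lambda$. By generic freeness, we may choose $q$ with $\Lambda_0[1/q]$ free over $\Lambda[1/q]$. For a base $\Lambda'\supseteq\Lambda[1/q]$, the ring $\Lambda'\otimes_\Lambda\Lambda_0$ is then faithfully flat over $\Lambda'$, so its minimal primes contract to zero in $\Lambda'$. They are thus minimal primes of $\operatorname{Frac}(\Lambda')\otimes_\Lambda\Lambda_0$, which is flat over $\Lambda_0$, so they also contract to zero in $\Lambda_0$. The quotients by these primes are finitely many bases containing $\Lambda_0$, and their points cover those of $\Lambda'$.
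\end{proof}

\begin{lemma}\label{lem:acyclic}
Acyclic complexes over $\Omega$ are tame.
\end{lemma}
\begin{proof}
The homology of a model is finitely generated and torsion. By Theorem \ref{thm:noetherian}, after inverting one element, the model is acyclic with flat terms. It then remains acyclic at every point, so it is stably linear of slope $-\infty$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\Lambda\subseteq\Omega$ be a base and $N$ a complex over $\Lambda[t]$. Let $h\in\Lambda[t]$ be either $1$ or $t-\alpha$ with $\alpha\in\Lambda$. Suppose that the complex $N(\beta)$ obtained by setting $t=\beta$ is tame for every $\beta\in\Omega$ with $h(\beta)\neq0$. Then, after enlarging $\Lambda$ inside $\Omega$, the complex $N$ is linear over $\Lambda'[t,1/h]$ for every base $\Lambda'\supseteq\Lambda$.
\end{lemma}
\begin{proof}
Taking $\beta$ transcendental over $\Lambda$ and applying Lemma \ref{lem:models}, we find a nonzero multiple $q\in\Lambda[t]$ of $h$ such that $N$ is stably linear over $\Lambda[t,1/q]$. Enlarge $\Lambda$ to contain the roots of $q$ and the inverse of its leading coefficient. For each root $\beta$ with $h(\beta)\neq0$, enlarge it further so that $h(\beta)$ is a unit and $N(\beta)$ is stably linear over $\Lambda$. The points of $\Lambda'[t,1/h]$ are now covered by those of $\Lambda'[t,1/q]$ and of the sections $t=\beta$, and $N$ is linear over each of these.
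\end{proof}

\begin{lemma}\label{lem:uniform}
Let $M$ be a complex with flat terms over a base. There is $D\in\N$ such that $\Theta_dM^\sigma$ is acyclic for all $d>D$ and all $\sigma$. For fixed $n$, the numbers $r_n(M^\sigma)$ are bounded above independently of $\sigma$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:degree} to each term of $M$. A bounded acyclic complex of flat modules stays acyclic under specialization, which gives the first claim. The second is clear for $n=0$. Since each $\Theta_dM$ has flat terms, it follows in general from \eqref{eq:theta} by induction on $n$.
\end{proof}

\section{Noetherian induction}\label{section:induction}

In this section, we show that every complex over $\Omega$ is tame. Write $\cC$ for the Abelian category of finitely generated modules over $\Omega$.

\begin{definition}
A Serre subcategory $\cS\subseteq\cC$ is \emph{admissible} if it is preserved by every $\Sigma_d$ and every complex with homology in $\cS$ is tame.
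\end{definition}

Noetherianity supplies the object with which we will enlarge such a subcategory.

\begin{lemma}\label{lem:simple}
Let $\cS\neq\cC$ be admissible. There are a simple object $S$ of $\cC/\cS$ and, for each $d$, a set $G_d$ of monomials of degree $d$ in $A$ such that the insertions of the members of $G_d$ give an isomorphism $S^{G_d}\cong\Sigma_dS$ in $\cC/\cS$.
\end{lemma}
\begin{proof}
Choose a module outside of $\cS$ generated by words of length at most $m$, with $m$ minimal. By Theorem \ref{thm:noetherian}, it has a quotient $S\notin\cS$ all of whose proper quotients lie in $\cS$, and $S$ is then simple in $\cC/\cS$. By Lemma \ref{lem:shift} and the minimality of $m$, the object $\Sigma_dS$ of $\cC/\cS$ is the sum of the images of the insertions. Each image is zero or a copy of $S$, so $\Sigma_dS$ is the direct sum of some of the nonzero ones.
\end{proof}

The next two lemmas describe the effect of a similar isomorphism on Koszul homology. For a module $X$ over $K$, write $X^{\leq D}$ for the quotient of the graded $A$-module $\bigoplus_dX(d)$ by its part in degrees greater than $D$.

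\begin{lemma}\label{lem:commute}
Let $X$ be a module over $K$ with $X(\varnothing)$ finite dimensional. Suppose that the insertions give an isomorphism $X(v)^{G_d}\cong X(dv)$ whenever $d\leq D$ and $v$ is either empty or a letter at most $D$. For a monomial $f$ of degree $d\leq D$, define endomorphisms $\gamma_{f,g}$ of $X(\varnothing)$ by $f=\sum_{g\in G_d}g\circ\gamma_{f,g}$.

If each $\gamma_{f,g}$ has no eigenvalue other than $\lambda_{f,g}$, then $X^{\leq D}$ is filtered by $\dim X(\varnothing)$ copies of the $A$-module with basis $\coprod_{d\leq D}G_d$ in which
\[x_k\cdot g=\sum_{g'\in G_{d+1}}\lambda_{x_kg,g'}\,g'\qquad(g\in G_d,\ d<D).\]
\end{lemma}
\begin{proof}
Monomials $f$ and $f'$ of degrees $d,d'\leq D$ determine a morphism $f\otimes f':\varnothing\to dd'$. It factors through $f:\varnothing\to d$ and also through $f':\varnothing\to d'$, so we may expand the two factors in either order. Thus,
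\[\sum_{g,g'}(g\otimes g')\circ\gamma_{f,g}\gamma_{f',g'}=f\otimes f'=\sum_{g,g'}(g\otimes g')\circ\gamma_{f',g'}\gamma_{f,g}.\]
The maps $g\otimes g'$ identify $X(dd')$ with $X(\varnothing)^{G_d\times G_{d'}}$, so the $\gamma_{f,g}$ commute. They therefore preserve a complete flag in $X(\varnothing)$. For each member $F$ of this flag, $\bigoplus_{d\leq D}F^{G_d}$ is a submodule of $X^{\leq D}$, and the successive quotients are as claimed.
\end{proof}

\begin{lemma}\label{lem:step}
Let $M$ be a complex over $K$ with $\Theta_dM$ acyclic for $d>D$. Let $Q$ be a finite dimensional graded $A$-module concentrated in degrees $0,\ldots,D$, and set
\[a=\max\{\omega(q,d):d\leq D,\ \Tor^A_q(Q,K)_d\neq0\}.\]
Fix $n$ and $\theta\in\mathbb Z\cup\{-\infty\}$, and write $X_{p,e}$ for the module $v\mapsto T_n(\Sigma_vM)_{p,e}$. Suppose that $X_{p,e}^{\leq D}$ is filtered by $\dim T_n(M)_{p,e}$ copies of $Q$ whenever $\omega(p,e)>\theta$.
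\begin{enumerate}
\item We have $r_{n+1}(M)\leq\max\{r_n(M)+a,\ \theta+D\}$.
\item If $Q\neq0$ and $r_n(M)>\theta+D$, then $r_{n+1}(M)=r_n(M)+a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $e$ and each $d\leq D$, there is a spectral sequence
\[E^2_{q,p}=\Tor^A_q(X_{p,e}^{\leq D},K)_d\implies T_n(\Theta_dM)_{p+q,e},\]
whose differentials increase $p$ and decrease $p+q$ by $1$. By \eqref{eq:theta}, these compute $T_{n+1}(M)$, and the displayed term contributes in weight $\omega(p,e)+\omega(q,d)$. It vanishes unless $0\leq q\leq d$, so $0\leq\omega(q,d)\leq D$. If $\omega(p,e)\leq\theta$, its weight is at most $\theta+D$. If $\omega(p,e)>\theta$, it vanishes unless $\omega(p,e)\leq r_n(M)$ and $\omega(q,d)\leq a$. This proves (1).

For (2), note that $a\geq0$, so no term has weight greater than $r_n(M)+a$. Choose $(p,e)$ of weight $r_n(M)$ with $T_n(M)_{p,e}\neq0$.

Suppose that $\omega(p,e)=p$, so that connecting maps and differentials lower weight by $1$. The weight $a$ part of $\Tor$ of the first copy of $Q$ injects into that of $X_{p,e}^{\leq D}$, giving a nonzero term of weight $r_n(M)+a$. This term receives no differential because its weight is maximal. It supports none because $X_{p',e}^{\leq D}=0$ for $p'>p$.

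Suppose that $\omega(p,e)=e-p$, so that these maps raise weight by $1$. The weight $a$ part of $\Tor$ of $X_{p,e}^{\leq D}$ surjects onto that of the last copy of $Q$, again giving a nonzero term of weight $r_n(M)+a$. This term supports no differential because its weight is maximal. It receives none because $X_{p',e}^{\leq D}=0$ for $p'<p$.
\end{proof}

\begin{proposition}\label{prop:enlarge}
Every admissible subcategory $\cS\neq\cC$ is contained in a strictly larger one.
\end{proposition}
\begin{proof}
Choose $S$ and $G_d$ as in Lemma \ref{lem:simple}. Let $\cS'$ consist of the modules having a finite filtration by copies of $S$ in $\cC/\cS$. This Serre subcategory strictly contains $\cS$ and is preserved by each $\Sigma_d$. It remains to show that a complex with homology in $\cS'$ is tame. By Theorem \ref{thm:noetherian}, we may choose a model $M$ with flat terms over a base $\Lambda\subseteq\Omega$. Fix $D$ as in Lemma \ref{lem:uniform}.

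\smallskip
\emph{Step 1: auxiliary complexes.} For a monomial $f$ of degree $d\leq D$, write the insertion $f:S\to\Sigma_dS$ as $\sum_{g\in G_d}g\circ\alpha_{f,g}$, where $\alpha_{f,g}$ lies in the division algebra $\operatorname{End}_{\cC/\cS}(S)\supseteq\Omega$. Set $h_{f,g}=t-\alpha_{f,g}$ if $\alpha_{f,g}\in\Omega$ and $h_{f,g}=1$ otherwise. Enlarge $\Lambda$ to contain those $\alpha_{f,g}$ lying in $\Omega$.

Let $N_d$ be the cone of the map $M^{G_d}\to\Sigma_dM$ given by the insertions. Let $N_{f,g}$ be the cone, over $\Lambda[t]$, of the map obtained by replacing the component $g$ with $f-tg$. Applied to $S$, the first map is invertible in $\cC/\cS$. At $t=\beta\in\Omega$, the second differs from the first by a matrix agreeing with the identity outside of one column, whose diagonal entry is $\alpha_{f,g}-\beta$. It is therefore invertible when $h_{f,g}(\beta)\neq0$. By exactness, the same statements hold for every member of $\cS'$. Hence, over $\Omega$, the complexes $N_d$ and the complexes $N_{f,g}(\beta)$ with $h_{f,g}(\beta)\neq0$ have homology in $\cS$, and so they are tame.

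Using Lemmas \ref{lem:models} and \ref{lem:pencil}, enlarge $\Lambda$ so that, for every base $\Lambda'\supseteq\Lambda$, each $N_d$ is linear over $\Lambda'$ and each $N_{f,g}$ is linear over $\Lambda'[t,1/h_{f,g}]$.

If all of the $\alpha_{f,g}$ lie in $\Omega$, then $\bigoplus_{d\leq D}\Sigma_dS\cong Q\otimes_\Lambda S$, where $Q$ is the graded $\Lambda[x_1,\ldots,x_c]$-module given by the formula of Lemma \ref{lem:commute} with $\lambda_{f,g}=\alpha_{f,g}$. In this case, invert one more element of $\Lambda$ so that the graded Betti numbers of $Q^\sigma$ are independent of $\sigma$.

We now fix a base $\Lambda'\supseteq\Lambda$ and show that $M$ is linear over $\Lambda'$. From here on, $\sigma$ denotes a point of $\Lambda'$.

\smallskip
\emph{Step 2: the lower bound.} Let $b$ be the largest slope of the finitely many complexes $N_d$ and $N_{f,g}$. Every specialization $N$ of one of them is the cone of a map $(M^\sigma)^{G_d}\to\Sigma_dM^\sigma$, so
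\[r_n(\Sigma_{u0^k}N)\leq1+\max\{r_n(\Sigma_{u0^k}M^\sigma),\ r_n(\Sigma_{du0^k}M^\sigma)\}.\]
Thus, $M$ satisfies (L) with slope $b$. In particular, we are finished whenever $M$ satisfies (U) with slope $b$.

\smallskip
\emph{Step 3: homology above the threshold.} Apply (U) to $N_d$ and $N_{f,g}$, and apply Lemma \ref{lem:shift bound} to the complexes $\Sigma_{d'}N_d$ with $d'\leq D$. We obtain $C\in\N$ such that, for $n\geq C$, every specialization of the maps defining these cones induces an isomorphism on $T_n$ in weights greater than $\theta_n=bn+C$.

Fix $\sigma$, $n\geq C$, and $(p,e)$ with $\omega(p,e)>\theta_n$. The module $X(v)=T_n(\Sigma_vM^\sigma)_{p,e}$ then satisfies the first hypothesis of Lemma \ref{lem:commute}. Moreover, the isomorphisms supplied by $N_{f,g}$ show that $\gamma_{f,g}-\beta$ is invertible for every $\beta\in K$ that is not a root of $\sigma(h_{f,g})$.

If some $\alpha_{f,g}$ lies outside of $\Omega$, then $\gamma_{f,g}$ has no eigenvalue, so $X(\varnothing)=0$. In this case $r_n(M^\sigma)\leq\theta_n$, and we are finished. Otherwise, each $\gamma_{f,g}$ has no eigenvalue other than $\sigma(\alpha_{f,g})$. By Lemma \ref{lem:commute}, we may then apply Lemma \ref{lem:step} to $M^\sigma$, $Q^\sigma$, and $\theta_n$. The resulting number $a$ is independent of $\sigma$ and $n$.

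\smallskip
\emph{Step 4: the recursion.} By Lemma \ref{lem:uniform}, the numbers $r_C(M^\sigma)$ are bounded above. Lemma \ref{lem:step}(1) and induction on $n$ now show that $M$ satisfies (U) with slope $\max\{a,b\}$. We are therefore finished if $a\leq b$, and also if $r_n(M^\sigma)\leq\theta_n+D$ for all $\sigma$ and all $n\geq C$.

In the remaining case, $a>b$, so that $Q\neq0$, and $r_n(M^\sigma)>\theta_n+D$ for some $\sigma$ and some $n\geq C$. By Lemma \ref{lem:step}(2), this inequality persists as $n$ grows, and $r_n(M^\sigma)-an$ is eventually constant. Every insertion factors through $\Sigma_0S$, and $Q\neq0$, so $G_0=\{1\}$. The cone of $\Sigma_{0^k}M^\sigma\to\Sigma_{0^{k+1}}M^\sigma$ is thus $\Sigma_{0^k}N_0^\sigma$, on which $r_n$ is eventually at most $bn$ plus a constant by Lemma \ref{lem:shift bound}. Since $a>b$, induction on $k$ gives $r_n(\Sigma_{0^k}M^\sigma)=r_n(M^\sigma)$ for $n\gg0$. Hence $M$ satisfies (L) with slope $a$ and $U=\{\varnothing\}$, and $M$ is linear of slope $a$.
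\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complexes}]
The zero subcategory is admissible by Lemma \ref{lem:acyclic}, and the union of a totally ordered family of admissible subcategories is admissible. By Zorn's lemma and Proposition \ref{prop:enlarge}, the category $\cC$ is itself admissible. Thus, $M\otimes_K\Omega$ is tame, and Lemma \ref{lem:models} with $\Lambda=K$ shows that $M$ is linear, say of slope $a$.

Condition (U) gives the upper bound, and it settles the case $a=-\infty$. Otherwise, take $U$ as in (L). For $k$ sufficiently large, Lemmas \ref{lem:blanks} and \ref{lem:shift bound} give a constant $C$ such that
\[r_n(\Sigma_{u0^k}M)\leq r_n(\Sigma_{u0^{k-|u|}}M)\leq r_{n+k}(M)+C\]
for all $u\in U$ and all $n$. By (L), the sequence $r_{n+k}(M)-an$ is bounded below for $n\gg0$.
\end{proof}

\section{Counterexamples}

We return to an arbitrary field $K$. In this section, we compute with local cohomology at the ideal $\m$ of the variables. Say that a class in $H^j_\m$ of degree $e$ has \emph{level} $j+e$. Regularity is the largest level of a nonzero class, depth is the least $j$ with $H^j_\m\neq0$, and projective dimension over $R_n$ is $cn$ minus depth.

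\begin{proof}[Proof of Theorem \ref{thm:diophantine}]
We first construct a module with the desired behavior. Fix $N>\deg f$, and set $B=K[t_1,\ldots,t_m]/((t_1-1)^N,\ldots,(t_m-1)^N)$. Write $f(\nu)=\sum_\kappa f_\kappa\prod_k\binom{\nu_k}{\kappa_k}$ with $f_\kappa\in\mathbb Z$. The linear functional $\ell$ on $B$ sending $\prod_k(t_k-1)^{\kappa_k}$ to $f_\kappa$ satisfies $\ell(t^\nu)=f(\nu)$. Setting $H=\ker\ell$, we have $B=H\oplus K$, since $f(0)\neq0$.

Let $P=K[y_1,\ldots,y_m,z_1,\ldots,z_m]$, and consider the quotients $Y=P/(y)\m$ and $Z=P/(z)\m$. Let
\[E_n=B\otimes\big(K[y]/(y)^2\big)^{\otimes n},\]
regarded as a $P^{\otimes n}$-algebra by sending $z_{k,j}$ to $t_ky_{k,j}$, with $B$ in degree $0$. The structure map factors through both $Y^{\otimes n}$ and $Z^{\otimes n}$. Since $B=H\oplus K$, we obtain an exact sequence
\[0\to M_n\to L_n\to E_n\to0,\qquad L_n=(H\otimes Y^{\otimes n})\oplus Z^{\otimes n},\]
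which defines $M_n$. It is column graded and compatible with all injections of columns.

The local cohomology of $Y$ consists of the span of the $y_k$ in $H^0_\m$ together with $H^m_\m(K[z])$, and similarly for $Z$. By the K\"unneth formula, every class in $H^*_\m(L_n)$ has level at most $n$, and $H^0_\m(L_n)$ is concentrated in degree $n$. The module $E_n$ has finite length, and it is nonzero exactly in degrees $0,\ldots,n$. So $H^j_\m(M_n)=H^j_\m(L_n)$ for $j\geq2$, and there is an exact sequence
\[0\to H^0_\m(M_n)\to H^0_\m(L_n)\xrightarrow{\ \delta\ }E_n\to H^1_\m(M_n)\to H^1_\m(L_n)\to0.\]
In degree $n$, the map $\delta$ is a direct sum over sequences $(k_1,\ldots,k_n)\in[m]^n$. If $k$ occurs $\nu_k$ times in the sequence, then the corresponding summand is
\[H\oplus K\to B,\qquad(\eta,\lambda)\mapsto\eta+\lambda t^\nu,\]
which is bijective exactly when $f(\nu)\neq0$. Hence the kernel of $\delta$ and the degree $n$ part of its cokernel are each nonzero exactly when $\varepsilon_n=1$. For $n\geq1$, the cokernel is always nonzero in degree $n-1$. We conclude that $M_n$ has regularity $n+\varepsilon_n$ and depth $1-\varepsilon_n$.

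It remains to pass from this module to a chain of ideals. By Theorem \ref{thm:noetherian}, the submodule $M\subseteq L$ has finitely many generators $\xi_l\in M(u^l)$. In both $L_n$ and $E_n$, the part of degree $0$ in a given column is the corresponding module on the remaining columns, and $M_0=0$. We may therefore assume that each $u^l$ is a nonempty word with positive letters. Adjoin to $P^{\otimes n}$ new variables $w_{l,h,j}$ for $1\leq h\leq|u^l|$ and $j\in[n]$, and call the resulting ring $R_n$. For an injection $\pi:[|u^l|]\to\{1,2,\ldots\}$, set
\[w_{l,\pi}=\prod_hw_{l,h,\pi(h)}^{u^l_h}.\]
Let $J_n\subseteq R_n$ be generated by the monomials in the new variables that divide no $w_{l,\pi}$. Then $R_n/J_n$ is a finite free $P^{\otimes n}$-module, generated in degrees bounded independently of $n$.

No $w_{l,\pi}$ divides another. Hence those with $\pi$ taking values in $[n]$ are annihilated in $R_n/J_n$ by the new variables, and they form a basis for a free summand $F_n$. The assignment $w_{l,\pi}\mapsto\pi(\xi_l)$ defines a column graded surjection $F_n\to M_n$, whose kernel is an ideal of $R_n/J_n$. Its preimages $I_n\subseteq R_n$ form a column graded symmetric chain.

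As a $P^{\otimes n}$-module, $R_n/I_n$ is the sum of $M_n$ and a finite free module generated in bounded degrees. Since it is finite over $P^{\otimes n}$, its local cohomology may be computed over that ring. Thus, for $n\gg0$, it has regularity $n+\varepsilon_n$ and depth $1-\varepsilon_n$.
\end{proof}

For monomial ideals, the role of $t^\nu$ is played by the tensor powers of a local system.

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
Triangulate $\mathbb{RP}^2$, lift the triangulation to $S^2$, and let $A$ have four variables for each vertex of $S^2$. A nonempty face $\tau$ of $\mathbb{RP}^2$ has two disjoint lifts $\tau'$ and $\tau''$. Let $O_\tau$ be the quotient of $A$ by the monomials supported on neither $\tau'$ nor $\tau''$, so that $O_\tau$ surjects onto $O_\rho$ for $\rho\subseteq\tau$. Set
\[I_n=\bigcap_\tau\ker(R_n\to O_\tau^{\otimes n}).\]
These ideals form a symmetric chain of squarefree monomial ideals.

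Consider the standard cochain complex of this diagram of rings, with terms
\[C^j=\bigoplus_{\tau_0\subsetneq\cdots\subsetneq\tau_j}O_{\tau_0}^{\otimes n}\qquad(0\leq j\leq2).\]
In the fine degree of a monomial $\mu$, it computes the cohomology of the poset of faces $\tau$ with $\mu\neq0$ in $O_\tau^{\otimes n}$. This poset is empty if $\mu\in I_n$. If $\mu\notin I_n$ and $\mu\neq1$, it has a least element, namely the image in $\mathbb{RP}^2$ of the support of $\mu$. If $\mu=1$, it realizes $\mathbb{RP}^2$, which is acyclic over $K$. Therefore, $C^\bullet$ resolves $R_n/I_n$, and there is a spectral sequence from $H^s_\m(C^j)$ to $H^{s+j}_\m(R_n/I_n)$.

The ring $O_\tau$ is the fiber product over $K$ of two polynomial rings in $4|\tau|$ variables. Its local cohomology consists of classes in $H^{4|\tau|}_\m$ of level at most $0$, together with the line $(K\tau'\oplus K\tau'')/K(\tau'+\tau'')$ in $H^1_\m$, which lies in degree $0$. These lines form the orientation local system $\mathcal L$ of $\mathbb{RP}^2$. By the K\"unneth formula, the degree $0$ part of $H^*_\m(O_\tau^{\otimes n})$ is $\mathcal L_\tau^{\otimes n}$, lying in $H^n_\m$. The remainder has negative degree and level at most $n-1$, and it lies in $H^s_\m$ with $s\geq n+3$. It follows that
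\[H^{n+j}_\m(R_n/I_n)_0\cong H^j(\mathbb{RP}^2;\mathcal L^{\otimes n}),\]
and that all other classes have level at most $n+1$ and lie in $H^s_\m$ with $s\geq n+3$.

The cohomology on the right is $K$, concentrated in degree $j=0$ for $n$ even and in degree $j=2$ for $n$ odd. So, for $n$ even, $R_n/I_n$ has depth $n$ and regularity at most $n+1$, while for $n$ odd, its depth and regularity are both $n+2$. Neither regularity nor projective dimension is eventually linear.
\end{proof}

\end{document}
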